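# Exact low-temperature phase boundary for quenched coupled replicas in a plaquette spin model of glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional square pyramid model at temperature $T$, coupled with strength $\varepsilon$ to a quenched reference configuration at temperature $T'$. We prove that when both temperatures are low, the overlap rises from zero to one in a window of vanishing relative width around $\varepsilon^*\simeq \mathrm e^{-1/T'}+T\mathrm e^{-1/T}$. For $T'=T$ this is the temperature times the entropy density. The Franz–Parisi potential tends to a straight line, and we show that this line is a Maxwell construction: at every coupling, the system consists of large domains whose overlap is close to zero or one. For $T'=T$, a high-overlap slab has an interfacial cost $T\ln2$ per site of its cross-section. These results become exact as the temperatures tend to zero, uniformly in large system sizes. They do not decide whether the overlap is strictly discontinuous at a fixed temperature.

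*Introduction* – Mean-field theory predicts that a glass-former attracted to a fixed equilibrium configuration undergoes a first-order transition in its overlap with that configuration [1]. Simulations of liquids support this prediction [2]. Plaquette spin models provide a demanding test, since their bulk thermodynamics is that of free defects and their glassiness is kinetic [3,4]. When two such systems are coupled in an annealed way, a duality fixes where a single transition must lie [4,5]. No such duality is available for quenched coupling [6].

Jack and Garrahan [7] simulated the quenched square pyramid model (SPyM). They found a sharp rise in the overlap, bimodal overlap distributions, and interfacial costs consistent with a random-field Ising critical point. Using an entropy estimate from [8], they proposed $\varepsilon^*\sim \mathrm e^{-1/T}$ as a qualitative form for the phase boundary. Biroli, Rulquin, Tarjus and Tarzia [6] then analysed the model on Bethe lattices, and quoted the form $T\mathrm e^{-1/T}$ for both the quenched and annealed lines. Rigorous bounds are known for static length scales of uncoupled plaquette models [9]. We know of no published proof concerning the location or nature of the quenched transition.

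In this paper, we solve the quenched problem on the three-dimensional lattice to leading order at low temperature, with error bounds. The reference may be hotter or colder than the system, or at the same temperature, which is the case relevant for the glass transition. We obtain the phase boundary including its prefactor, the Franz–Parisi potential, the two-phase structure, and the cost of flat interfaces.

*Model* – We label the sites of the body-centred cubic lattice by $v=(x,y,z)\in(\mathbb Z/L)^3$, so that the pyramid with apex $v$ has base sites $v-e$, with
$$e\in\{(0,0,1),(1,0,1),(0,1,1),(1,1,1)\}.$$
There are $N=L^3$ spins $s_v=\pm1$. A pyramid carries a defect, $n_v=1$, if the product of its five spins is $-1$; otherwise $n_v=0$. Up to a constant, the energy is $E_0=\sum_vn_v$.

We take $L$ to be a power of two. The map from spins to defects is then a bijection: in terms of lattice shifts it is $1+\hat z(1+\hat x)(1+\hat y)$, whose $L$th power is the identity modulo 2. Equilibrium defects are therefore independent, with density $c=1/(1+\mathrm e^{1/T})$. We call their law $P_T$.

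The reference configuration $\mathcal C'$ has spins $s_v'$ and defects $\eta_v$, drawn from $P_{T'}$ with density $c'$. Write $Y_v=s_vs_v'=(-1)^{\sigma_v}$, so that
$$\sigma_v=\sum_e\sigma_{v-e}+n_v+\eta_v \pmod 2. \tag{1}$$
The overlap is $Q=N^{-1}\sum_vY_v$. Given $\mathcal C'$, the system has distribution $Z_\varepsilon(\mathcal C')^{-1}\mathrm e^{(\varepsilon NQ-E_0)/T}$. An overbar denotes the average over $\mathcal C'$, and $\langle\cdot\rangle$ the average over both configurations. The free energy gained by coupling and the (convex) Franz–Parisi potential are
$$\Phi(\varepsilon)=\frac TN\,\overline{\ln \frac{Z_\varepsilon(\mathcal C')}{Z_0}},\qquad V(Q)=\sup_{\varepsilon\ge0}\,[\varepsilon Q-\Phi(\varepsilon)].$$
Finally, define
$$\varepsilon^*=c'+T\ln(1+\mathrm e^{-1/T}),\qquad T_+=\max(T,T'),\qquad \xi=T_+/\varepsilon^*. \tag{2}$$
For $T'=T$ these reduce to $\varepsilon^*=Ts(T)$ and $\xi=1/s(T)$, where $s(T)$ is the entropy per site.

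Throughout, $T_+$ is smaller than an absolute constant, $L\ge\xi/T_+$, and $C$ denotes absolute constants.

*Results* – The first result locates the phase boundary.

**Theorem 1.** *Let $\delta=CT_+^{1/4}$. For all $\varepsilon\ge0$ and $0\le Q\le1$,*
$$0\le\Phi(\varepsilon)-\max(0,\varepsilon-\varepsilon^*)\le\delta\varepsilon^*,\qquad \varepsilon^*(Q-\delta)\le V(Q)\le\varepsilon^*Q .$$
*The mean overlap satisfies*
$$0\le\langle Q\rangle\le\frac{\delta\varepsilon^*}{\varepsilon^*-\varepsilon}\quad(\varepsilon<\varepsilon^*),\qquad 1-\langle Q\rangle\le\frac{\delta\varepsilon^*}{\varepsilon-\varepsilon^*}\quad(\varepsilon>\varepsilon^*).$$

A nearly linear potential could also arise from a family of homogeneous states with intermediate overlap. The second result excludes this. Let $Q_\Lambda$ be the mean of $Y_v$ over a cube $\Lambda$.

**Theorem 2.** *For every $\varepsilon\ge0$ and every cube $\Lambda$ of side $\ell$ with $\xi\le\ell\le L$,*
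$$\big\langle\min(|Q_\Lambda|,\,1-Q_\Lambda)\big\rangle\le C\,T_+^{1/16}\,\ell/\xi .$$

Thus, for $\xi\le\ell\ll T_+^{-1/16}\xi$, the distribution of $Q_\Lambda$ concentrates on the values 0 and 1, with weights $1-\langle Q\rangle$ and $\langle Q\rangle$. In a finite system $\langle Q\rangle$ is continuous in $\varepsilon$, so this distribution is bimodal in the transition window.

Both theorems follow from an estimate of the information needed to maintain a given overlap. For a joint law $\nu$ of $(n,\eta)$ whose $\eta$-marginal is $P_{T'}$, let $D$ be its relative entropy with respect to $P_T\otimes P_{T'}$. Let $m$ be its mean overlap.

**Proposition.** *Let $T'\le T$, put $g=\varepsilon^*/T=1/\xi$, and let $\nu$ be translation invariant.*

*(a) $D/(gN)\ge m-CT^{1/4}$.*

*(b) If also $D/(gN)\le m+2T$, then the bound of Theorem 2 holds under $\nu$.*

We prove (a) in Appendix A and (b) in Appendix B. The mechanism is as follows. The height of a reference defect carries about $\log_2\xi$ random binary digits. Digit $K$ first affects distant spins at horizontal offset $2^K$, where it acts as a new defect that is present with probability one half. These effective defects randomise the spins as efficiently as a random code. To prevent this in any region, the system must supply essentially all the entropy of that region.

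*Proof of Theorems 1 and 2.* Take $\nu$ to be the law of the coupled system, for which $\Phi=\varepsilon m-TD/N$.

At $\varepsilon=0$ we have $m\ge0$, because each spin is a product of independent variables $(-1)^{n_v}$ with positive mean. By convexity, $m\ge0$ and $\Phi\ge0$ for all $\varepsilon\ge0$. Keeping only the term $\mathcal C=\mathcal C'$ in $Z_\varepsilon$ gives $\Phi\ge\varepsilon-\varepsilon^*$. Hence $\Phi\ge m(\varepsilon-\varepsilon^*)$, that is,
$$TD/N\le\varepsilon^*m. \tag{3}$$
For $T'\le T$, part (b) now gives Theorem 2, and part (a) gives
$$TD/N\ge\varepsilon^*(m-\delta). \tag{4}$$

For $T'>T$, let $D'$ be the relative entropy of $\nu$ with respect to $P_{T'}\otimes P_{T'}$. With $H\ge0$ the conditional entropy of $n$ given $\eta$,
$$TD\ge\langle E_0\rangle-TH\ge\langle E_0\rangle-T'H\ge T'D'-2T'c'N .$$
Also $c'\le\varepsilon^*\le T's(T')\le(1+2T')c'$. So (3) implies $D'/[s(T')N]\le m+2T'$. Applying the Proposition with both temperatures equal to $T'$ again gives Theorem 2 and (4).

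In all cases, therefore,
$$\max(0,\varepsilon-\varepsilon^*)\le\Phi\le m(\varepsilon-\varepsilon^*)+\delta\varepsilon^* .$$
The bounds on $\Phi$ and $m$ follow, and a Legendre transform gives those on $V$. ∎

*Interfacial costs for $T'=T$* – Let $A$ be a periodic stack of horizontal slabs, each $w$ planes thick, separated by gaps of $b$ planes. Let $p_A$ be the probability that the uncoupled system agrees with $\mathcal C'$ throughout $A$. The free energy cost of this agreement is $F_A=-T\,\overline{\ln p_A}$, and its bulk part is $\varepsilon^*|A|$. The remainder, per slab and per site of the cross-section, is
$$\Sigma=\frac{w+b}{N}\,\big(F_A-\varepsilon^*|A|\big).$$
This counts both faces of a slab.

**Theorem 3.** *For $T'=T$, every limit point of $\Sigma$ as $L\to\infty$ satisfies*
$$\big|\Sigma-T\min(\ln2,\ b/\xi)\big|\le CT^{5/4}(1+w/\xi).$$

The proof is in Appendix A. Well-separated slabs of thickness $O(\xi)$ thus have $\Sigma\simeq T\ln2$. This cost is entropic, as suggested in [7] from the simulations. For gaps narrower than $\xi\ln2$, the cost is to leading order that of filling the gap with the high-overlap phase.

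*Summary of phase behaviour* – The overlap passes from below $1/4$ to above $3/4$ between the couplings $\varepsilon^*(1\pm4\delta)$. Any discontinuity of order one must lie within $O(\delta\varepsilon^*)$ of $\varepsilon^*$.

For $T'\ge T$, the boundary is $\varepsilon^*\simeq\mathrm e^{-1/T'}$, the energy density of the reference. For a very cold reference it is $T\mathrm e^{-1/T}$, in agreement with the self-dual line of the SPyM in a field [4]. Equation (2) describes the whole crossover.

At $T'=T$, Theorem 1 proves the scaling proposed in [7] and fixes its prefactor, since $\varepsilon^*\mathrm e^{1/T}\to1$. The quenched line has no prefactor $T$, and it exceeds the annealed self-dual line $\varepsilon\simeq2T\mathrm e^{-1/T}$ by a diverging factor. At the three temperatures $T=1/2.6,\ 1/2.8,\ 1/3$ used in [7], Eq. (2) gives $\varepsilon^*\mathrm e^{1/T}=1.30,\ 1.29,\ 1.28$, while the value fitted there was $1.25$. Our error bounds do not reach such high temperatures, so this agreement is an observation only.

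*Discussion* – At low temperature, the SPyM has the coexistence structure of mean-field theory, even though its equilibrium defects are independent. The entire entropy plays the role of the configurational entropy. The length $\xi=1/s$ is the scale on which this entropy balances an interfacial cost of one bit per site.

The first-order transition established here is that of the limit $T_+\to0$. We have not proved a discontinuity at fixed positive temperature, nor anything about the critical point. Indeed, deleting the coordinate $y$ from the proofs gives the same results for the two-dimensional triangular plaquette model, where quenched disorder is expected to round the jump [6,10]. Distinguishing two dimensions from three requires control of domains larger than those covered by Theorem 2.

## Appendix A: Information cost of the overlap

In both appendices $T'\le T$, and $\langle\cdot\rangle$ is the average under $\nu$. Sections A.1 and A.2 do not assume translation invariance.

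The solution of (1) by Pascal's triangle is standard [3]. Revealing digits in sequence is reminiscent of polar coding [11]. The positivity argument in A.2 is that of Griffiths' inequalities [12], and our use of Finner's inequality [13] parallels Kahn's bound on independent sets [14].

### A.1 Cells

Fix integers $\rho\ge1$ and $k\ge2\rho$, and put $R=4^\rho$ and $M=2^k$. We use the following terms.

- A *column* is a line of sites with fixed $(x,y)$. In each plane of constant $y$, we divide the columns into *blocks* of $R$ consecutive columns.
- *Layers* are disjoint intervals of $M$ consecutive heights $z$, to be chosen in each application.
- A *cell* is a block together with $J\ge1$ successive layers. Its *test sites* lie in the columns of the block, at or above the top of its last layer, and below the next layer.

We use only cells that have $x>M$ and lie, with their test sites, in the box $\{1,\dots,L-1\}^3$.

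Let $\omega$ record $\sigma$ on the planes $x=0$, $y=0$ and $z=0$. In Appendix B it will also record some binary labels. Given $\omega$, Eq. (1) determines $\sigma$ in the box from the defects there. A defect at $(i,y,t)$ affects no site with a smaller coordinate, and it contributes $\binom{u-t}{j-i}$ to $\sigma_{(j,y,u)}$ for $u\ge t$.

Write $h_K$ for the $K$th binary digit of $h$. By Lucas' theorem, $\binom hd \bmod 2$ depends only on the digits with $2^K\le d$, and
$$\binom h{2^K+d}\equiv h_K\binom hd \qquad(0\le d<2^K). \tag{A1}$$

Put $\bar c=-\frac12\ln(1-2c)$ and $\bar c'=-\frac12\ln(1-2c')$. In each column of each layer, we represent $\eta$ by a Poisson number of labelled particles, of mean $M\bar c'$, with independent uniform heights. The variable $\eta_v$ is the parity of the number of particles at $v$. We extend both $\nu$ and $P_T\otimes P_{T'}$ by drawing the particles from their conditional law given $\eta$, and call the second extension $\pi$. This leaves $D$ unchanged, and the particles have the same law under $\nu$ and $\pi$.

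Consider a particle in column $i$, at height $\tau\in[0,M)$ above the bottom of its layer. For $2\rho\le K<k$, we assign its digit $\tau_K$ to column $i+2^K$, in the same plane and layer, and call this digit a *source*. A particle has at most one source in any block, since its assigned columns are at least $R$ apart.

We reveal the variables in the following order.

1. First reveal $\omega$, all defects outside the layers or outside the box, the particle numbers, and each $\tau\bmod R$.
2. Then go through the planes in increasing $y$, the blocks of each plane in increasing $x$, and the layers of each block upwards. At each step reveal the sources and the defects $n_v$ located there. Variables left over in a plane are revealed at the end of that plane.

The grouping of layers into cells may depend on $\omega$. For a cell $\Gamma$, let $I_\Gamma$ be the relative entropy of its variables with respect to $\pi$, conditional on everything revealed earlier. Conditioning on $\omega$ raises the mean relative entropy by the entropy $H(\omega)$. The chain rule therefore gives
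$$D+H(\omega)\ge\Big\langle\sum_\Gamma I_\Gamma\Big\rangle. \tag{A2}$$

At a test site in column $j$ and height $u$,
$$\sigma(j,u)=\sigma^0(j,u)+X(j,u),\qquad X(j,u)=\sum_\alpha\binom{u-t_\alpha}{j-j_\alpha}\pmod2, \tag{A3}$$
where $\sigma^0$ is known before the cell is revealed. The sum is over the *active* objects of the cell: its defects $n_v=1$, and its sources that equal 1. For a source, $j_\alpha$ is its assigned column and $t_\alpha$ is the height of its particle. Only $t_\alpha\bmod R$ matters, and this is already known.

To check (A3), note that later layers lie above the test site, and that a particle's contribution involves only low digits and digits assigned to columns up to $j$. If its digit $\tau_K$ is assigned to a column $j_\alpha\le j$ of the present block, then (A1) makes its contribution $(u-t_\alpha)_K\binom{u-t_\alpha}{j-j_\alpha}$. The digit $(u-t_\alpha)_K$ equals $\tau_K$ plus a function of lower digits, all of which were revealed earlier.

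### A.2 Averages over a cell

Let $W>0$ be a polynomial with nonnegative coefficients in the test spins $Y$. Each spin may be multiplied by a sign fixed by $\omega$. Let $\mathcal Z$ be the $\pi$-average of $W$ over the variables of the cell, with $\sigma^0=0$ and all signs positive.

Every product of spins $(-1)^{X(j,u)}$ has nonnegative $\pi$-average, because $X$ is linear in independent bits of mean at most $1/2$. So no choice of $\sigma^0$ or signs gives an average larger than $\mathcal Z$. The Gibbs variational inequality then yields
$$I_\Gamma\ge\langle\ln W\mid\text{earlier variables}\rangle-\ln\mathcal Z. \tag{A4}$$

The quantity $\mathcal Z$ depends only on the source numbers and the residues $t_\alpha\bmod R$. The sources of a cell come from distinct particles, so their residues are independent and uniform. Their numbers in different columns are independent Poisson variables of mean $JM(k-2\rho)\bar c'$.

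Let $\mathbb E$ be the $\pi$-average over the cell variables and the residues, at fixed source numbers and with $\sigma^0=0$. Jensen's inequality gives $\langle\ln\mathcal Z\rangle\le\langle\ln\mathbb EW\rangle$. In computing $\mathbb E$, we also represent $n$ by Poisson particles, with mean $\bar c$ per site. Given their columns, all active objects then have independent uniform heights modulo $R$.

Define
$$\kappa=JM\,[\bar c+(k-2\rho)\bar c'\ln2],\qquad \mathcal E=2/\rho+\sqrt{\kappa/\rho}.$$
We always take $T\le gM\le1$. Since $c\le g\le(2+1/T)c$, this implies $k\ln2=1/T+O(\ln(1/T))$, and hence
$$\kappa=gJM\,[1+O(\rho T+T\ln(1/T))]. \tag{A5}$$

Number the columns of the block $0,\dots,R-1$. Set $\chi_j=0$ if $j\ge2^\rho$ and one of the columns $j-2^a$, with $0\le a<\rho$, contains an active object. Otherwise set $\chi_j=1$.

**Lemma 1.**

*(i) Condition on the columns of the active objects. Let $U_j$ be a fixed linear combination of the spins $(-1)^{X(j,u)}$ in column $j$, whose coefficients have absolute sum at most $\zeta$. Then the conditional mean of $\exp\sum_j(1-\chi_j)U_j$ is at most $(\cosh\zeta)^{\sum_j(1-\chi_j)}$.*

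*(ii) For $0\le\gamma\le\kappa\le1$, we have $\langle\ln\mathbb E\,\mathrm e^{\gamma\sum_j\chi_j}\rangle\le R\mathcal E$.*

*Proof.* (i) Condition also on the digits $a\ge\rho$ of each residue $t_\alpha\bmod R$. For $a<\rho$, reveal digit $a$ at stage $j_\alpha+2^a$. By Lucas' theorem, $X(j,\cdot)$ is known after stage $j$.

If $\chi_j=0$, at least one digit is revealed at stage $j$. Flipping it changes $\binom{u-t_\alpha}{2^a}$ for every $u$, and so reverses all the spins in column $j$. Given the earlier stages, $U_j$ is therefore symmetric and bounded by $\zeta$. Its exponential has conditional mean at most $\cosh\zeta$, and iterating proves (i).

(ii) Finner's inequality [13] concerns nonnegative functions $f_j$ of independent variables, where each variable enters at most $\rho$ of the functions. It states that $\mathbb E\prod_jf_j\le\prod_j(\mathbb Ef_j^\rho)^{1/\rho}$. We apply it with $f_j=\mathrm e^{\gamma\chi_j}$ for $j\ge2^\rho$, and one variable for each column.

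Let $\mathcal N_j$ be the total number of sources in the columns $j-2^a$, $0\le a<\rho$. Then $\chi_j=1$ has probability $2^{-\mathcal N_j}\mathrm e^{-\rho JM\bar c}$, so
$$\frac1\rho\ln\mathbb Ef_j^\rho\le\frac{\ln2}\rho+\Big(\gamma-JM\bar c-\frac{\mathcal N_j\ln2}{\rho}\Big)_+ .$$
The expression in brackets has mean $\gamma-\kappa\le0$ and variance at most $\kappa/\rho$. Its positive part thus has mean at most $\sqrt{\kappa/\rho}$. The first $2^\rho$ columns add at most $2^\rho\le R/\rho$. ∎

**Lemma 2.** *Let $\kappa<\ln2$, and define $\lambda$ by $\lambda-\ln\cosh\lambda=\kappa$. Take one horizontal row of $R$ test sites. Let $\bar Y$ be their mean overlap, conditional on the earlier variables. Then*
$$I_\Gamma\ge R\,[\kappa-\lambda(1-\bar Y)]-\Delta_\Gamma,\qquad \Delta_\Gamma\ge0,\quad\langle\Delta_\Gamma\rangle\le R\mathcal E. \tag{A6}$$
*If $\kappa\le1/2$, then $\lambda\le2\kappa$ and*
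$$I_\Gamma\ge R\,(\kappa\bar Y-4\kappa^2)-\Delta_\Gamma. \tag{A7}$$

*Proof.* Use (A4) with $W=\prod_j(\cosh\lambda+Y_j\sinh\lambda)=\exp(\lambda\sum_jY_j)$, and put $\Delta_\Gamma=\ln\mathcal Z-R\ln\cosh\lambda$. This is nonnegative, since every term in the expansion of $\mathcal Z$ is nonnegative. Lemma 1(i) gives
$$\mathbb EW\le(\cosh\lambda)^R\,\mathbb E\,\mathrm e^{\kappa\sum_j\chi_j},$$
and Lemma 1(ii) then proves (A6). For $\kappa\le1/2$, the bound $\ln\cosh\lambda\le\lambda^2/2$ gives $\lambda\le2\kappa$ and $\lambda-\kappa\le2\kappa^2$. This proves (A7). ∎

Since $\Delta_\Gamma\ge0$, the bound on its mean remains valid when a cell is used only for some values of $\omega$.

### A.3 Proof of Proposition (a) and Theorem 3

We choose the parameters
$$\rho\asymp T^{-3/4},\qquad gM\asymp T^{1/4}. \tag{A8}$$
For a cell with one layer, $\kappa$, $\mathcal E/\kappa$ and the relative error in (A5) are then all $O(T^{1/4})$.

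For Proposition (a), take adjacent layers and $J=1$, and test each cell at its top height. The usable cells cover all but a fraction $O(\xi/L)=O(T)$ of the sites. Also $H(\omega)\le3L^2\ln2=O(TgN)$. Inserting (A7) into (A2) gives $D/(gN)\ge m-CT^{1/4}$. ∎

For Theorem 3, write $s=s(T)=g$. Since both configurations have the same equilibrium law, $F_A/T$ is the entropy of the equilibrium spins in $A$.

For the upper bound, reveal the three coordinate planes and then work upwards. The first plane of a slab is determined by the previous slab and $b+1$ planes of defects. Its conditional entropy per site is thus at most $\min(\ln2,(b+1)s)$. Each further plane contributes at most $s$ per site. Hence $\Sigma\le T\min(\ln2,bs)+o(1)$ as $L\to\infty$.

For the lower bound, let $\nu$ draw $\mathcal C$ from equilibrium conditioned to agree with $\mathcal C'$ on $A$. Then $D=F_A/T$, and $Y=1$ on $A$. We place cells as follows.

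- In each gap, use as many layers as fit subject to $\kappa<\ln2$. In each block they form one cell, tested on the first plane of the next slab.
- Above that plane, put $\lfloor(w-1)/M\rfloor$ layers in the slab. These form one-layer cells, tested at their top heights.

By (A6), each cell contributes at least $\kappa-\mathcal E$ per column on average. By (A5) and (A8), the total per column and per slab is at least
$$ws+\min(\ln2,bs)-CT^{1/4}(1+ws).$$
Boundary terms vanish as $L\to\infty$, so (A2) completes the proof. ∎

## Appendix B: Two-phase structure

We now prove Proposition (b). Choose an even integer $r\asymp T^{-3/16}$ and put $S=2^r$. A *patch* is an $S\times S$ square in a plane of constant $y$. Let $q_v$ be the mean of $Y$ on the patch with corner $v$. Set $\phi_v=1$ if $q_v>1/2$, and $\phi_v=0$ otherwise. We show first that $q_v$ is close to $\phi_v$, and then that $\phi_v$ varies slowly.

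### B.1 Overlap of one patch

Put $\theta=1/(4r)$ and
$$\psi(q)=\frac{\ln(1+\theta q)}{\ln(1+\theta)} .$$
This function is concave on $[-1,1]$, with $\psi(0)=0$ and $\psi(1)=1$. On $[0,1]$ we have $\frac12\le\psi'\le2$ and $\frac\theta2\le-\psi''\le2\theta$. Therefore
$$\tfrac\theta4\,q(1-q)\le\psi(q)-q\le\theta\,q(1-q)\qquad(0\le q\le1). \tag{B1}$$

Use the parameters (A8) with $J=1$, and leave $S$ spare heights between layers. Test each cell on $R/S$ adjacent patches $\Pi$, starting at its top height. Include the sign of each $q_\Pi$ in $\omega$, and take
$$W=\prod_\Pi\big(1+\theta\,\mathrm{sgn}(q_\Pi)\,q_\Pi\big)^l .$$
Here $l$ is the largest integer for which $\lambda:=l\ln(1+\theta)/S\le\kappa$, so $\kappa-\lambda\le1/S$. This $W$ is allowed in (A4). Under $\nu$, it satisfies $\ln W=\lambda S\sum_\Pi\psi(|q_\Pi|)$.

To bound $\mathcal Z$, set $\sigma=X$ and take all signs positive. Let $y_j$ be the mean of the test spins in column $j$, and $\chi_\Pi$ the mean of $\chi_j$ over the columns of $\Pi$. The tangent to $\psi$ at $\chi_\Pi$ gives
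$$S\psi(q_\Pi)\le S\psi(\chi_\Pi)+\psi'(\chi_\Pi)\sum_{j\in\Pi}\big[(1-\chi_j)y_j-\chi_j(1-y_j)\big]. \tag{B2}$$

For $0\le a<r$, Eq. (A3) implies
$$X(j,u)+X(j,u+2^a)=X(j-2^a,u)\pmod2.$$
Pair the test heights as $(u,u+2^a)$, and let $y_j^{(a)}$ be the mean spin of column $j$ over the lower members of the pairs. Whenever $X(j-2^a,u)=1$, one member of the corresponding pair in column $j$ equals 1. Hence $1-y_j\ge\frac12(1-y^{(a)}_{j-2^a})$. Averaging over $a$,
$$\chi_j(1-y_j)\ge\frac1{2r}\sum_{a<r}\chi_j(1-\chi_{j-2^a})\big(1-y^{(a)}_{j-2^a}\big), \tag{B3}$$
where terms with $j<2^a$ are omitted.

Let $B$ be the number of pairs $(j,a)$ in the block with $a<r$, $\chi_j=1$ and $\chi_{j-2^a}=0$. Summing (B2) and using (B3) gives
$$S\sum_\Pi\psi(q_\Pi)\le S\sum_\Pi\psi(\chi_\Pi)-\theta B+\sum_j(1-\chi_j)U_j. \tag{B4}$$
Each $U_j$ is a linear combination of the spins in column $j$. Its coefficients depend only on $\chi$, and their absolute sum is at most 3.

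Next, identify the columns of a patch with $\{0,1\}^r$ through their binary digits. The Poincaré inequality on this cube bounds $S\chi_\Pi(1-\chi_\Pi)$ by half the number of cube edges on which $\chi$ changes. Such edges join columns $j-2^a$ and $j$. For each $a$, the numbers of increases and decreases of $\chi$ across all such pairs in the block differ by at most $2^a$. Consequently,
$$S\sum_\Pi\chi_\Pi(1-\chi_\Pi)\le B+S .$$
With (B1), this cancels the term $-\theta B$ in (B4), leaving
$$S\sum_\Pi\psi(q_\Pi)\le\sum_j\chi_j+S+\sum_j(1-\chi_j)U_j .$$
Lemma 1, with $\zeta=3\lambda$ and $\gamma=\lambda$, now yields
$$\langle\ln\mathcal Z\rangle\le\lambda S+\tfrac92\lambda^2R+R\mathcal E=O(T^{1/4}\kappa R).$$

The signs add at most $(R/S)\ln2$ per cell to $H(\omega)$. This and the fraction $S/M$ of spare heights are negligible at the same order. So (A2) and (A4) give
$$D/(gN)\ge\langle\psi(|q_0|)\rangle-CT^{1/4}.$$
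By hypothesis, the left side is at most $\langle q_0\rangle+2T$. By (B1), $\psi(|q_0|)-q_0\ge\frac\theta8|q_0-\phi_0|$. Therefore
$$\langle|q_0-\phi_0|\rangle\le CrT^{1/4}\le CT^{1/16}. \tag{B5}$$

### B.2 Overlaps of separated patches

Let $e=(0,0,1)$. We now use different parameters: $\rho=r/2$, so that $R=S$, and $gM\asymp r^{-1/3}$. Let $\kappa_1$ be the value of $\kappa$ for one layer, and choose $J$ with $\frac14\le J\kappa_1\le\frac12$. Then $JM\asymp\xi$. The quantities $\kappa_1$, $1/J$, the relative error in (A5), and $\mathcal E/\kappa$ for both one and $J$ layers are all $O(r^{-1/3})$.

Divide the heights into periods of $J$ adjacent layers followed by $M$ spare heights. Fix $0\le t_0<M$ and $1\le i\le S$. For each block and period, consider the row of sites at distance $t_0$ above the top of the last layer. Attach to it the patch whose $i$th row it is, and include that patch's label $\phi$ in $\omega$. These labels add $O(gN/S)$ to $H(\omega)$. They determine the cells as follows.

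- If $\phi=1$, use one cell of $J$ layers, tested on this row. Apply (A6), with $\lambda\le2J\kappa_1$.
- If $\phi=0$, use $J$ one-layer cells, tested at their top heights. Apply (A7).

Insert these bounds into (A2) and average over $i$ and $t_0$. By translation invariance, the average over $i$ replaces row overlaps by patch overlaps. The average over $t_0$ makes the distance $t$ from the labelled row down to a one-layer test uniform on $[0,JM)$. We obtain
$$\frac D{gN}\ge\big\langle\phi_0\,[1-2(1-q_0)]\big\rangle+\frac1{JM}\sum_{t=0}^{JM-1}\big\langle(1-\phi_0)\,q_{-te}\big\rangle-Cr^{-1/3}.$$
The left side is at most $m+2T$, and $m=\langle q_{-te}\rangle$ for every $t$. Using (B5) and $r^{-1/3}\asymp T^{1/16}$ gives
$$\frac1{JM}\sum_{t=0}^{JM-1}\big\langle\phi_0(1-\phi_{-te})\big\rangle\le CT^{1/16}. \tag{B6}$$

Let $G(t)=\langle|\phi_0-\phi_{te}|\rangle$. This function is even and subadditive, and by translation invariance it is twice the summand in (B6). For $0\le t\le JM/2$, average the inequality $G(t)\le G(t')+G(t'+t)$ over $0\le t'<JM/2$. This gives $G(t)\le CT^{1/16}$. Subadditivity then gives, for all $t$,
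$$\langle|\phi_0-\phi_{te}|\rangle\le CT^{1/16}(1+|t|/\xi). \tag{B7}$$

Apart from (B5), this argument uses only that a patch is a union of $S$ rows of length $S$ parallel to the $x$ axis. That property is preserved by the maps
$$(x,y,z)\mapsto(z-x,y,z),\qquad (x,y,z)\mapsto(x,z-y,z).$$
These are symmetries of the model, so they also preserve $D$, $m$ and the law of $\eta$. They exchange $(0,0,1)$ with $(1,0,1)$ and $(0,1,1)$ respectively. Applying the argument to the transformed laws and patches proves (B7) for these two directions as well.

The three directions form a basis of $\mathbb Z^3$. For a cube $\Lambda$ of side $\ell\ge\xi$ containing the origin, it follows that
$$\langle|\phi_v-\phi_0|\rangle\le CT^{1/16}\ell/\xi\qquad(v\in\Lambda).$$
The overlap $Q_\Lambda$ differs from the mean of $q_v$ over $\Lambda$ by at most $CS/\ell$, which is negligible. Combining this with (B5) gives
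$$\langle|Q_\Lambda-\phi_0|\rangle\le CT^{1/16}\ell/\xi .$$
Since $\phi_0$ is 0 or 1, this proves Proposition (b). ∎

## References

[1] S. Franz and G. Parisi, Phys. Rev. Lett. **79**, 2486 (1997).

[2] B. Guiselin, L. Berthier and G. Tarjus, Phys. Rev. E **102**, 042129 (2020); arXiv:2004.10555.

[3] M. E. J. Newman and C. Moore, Phys. Rev. E **60**, 5068 (1999).

[4] R. M. Turner, R. L. Jack and J. P. Garrahan, Phys. Rev. E **92**, 022115 (2015); arXiv:1504.05076.

[5] J. P. Garrahan, Phys. Rev. E **89**, 030301 (2014); arXiv:1311.5827.

[6] G. Biroli, C. Rulquin, G. Tarjus and M. Tarzia, SciPost Phys. **1**, 007 (2016); arXiv:1606.08268.

[7] R. L. Jack and J. P. Garrahan, Phys. Rev. Lett. **116**, 055702 (2016); arXiv:1508.06470.

[8] L. Berthier and D. Coslovich, Proc. Natl. Acad. Sci. USA **111**, 11668 (2014).

[9] P. Chleboun, A. Faggionato, F. Martinelli and C. Toninelli, J. Stat. Phys. **169**, 441 (2017); arXiv:1707.03036.

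[10] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990).

[11] E. Arıkan, IEEE Trans. Inf. Theory **55**, 3051 (2009).

[12] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967).

[13] H. Finner, Ann. Probab. **20**, 1893 (1992).

[14] J. Kahn, Combin. Probab. Comput. **10**, 219 (2001).
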